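\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fr}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Identifiability from the left Cauchy--Green tensor]
{On generic identifiability of deformations from the left Cauchy--Green tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general deformation $y$ of a domain in $\R^n$ is determined, up to
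sign and translation, by its left Cauchy--Green tensor $B=\nabla y\,\nabla y^T$,
given as a function of the reference point. In fact, $n+1$ components of $B$
suffice. For $n\ge3$, the $2$-jet of $B$ at one point generically fixes
$\pm\nabla y$ there. Away from degenerate jets, this gives compatibility
conditions of order three, and of order two when $n\ge5$. For $n\ge 3$ we also list
the fields for which uniqueness fails as badly as possible: they all come from $n$
mutually orthogonal spheres. The plane problem was solved by Blume and by Duda and
Martins.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a connected open set. By a \emph{deformation}
we mean a $C^\infty$ map $y\colon\Omega\to\R^n$ whose gradient
$F=\nabla y=(\partial_a y^i)$ is everywhere invertible. Its strain is measured by
the right Cauchy--Green tensor $F^TF$, or by the \emph{left Cauchy--Green tensor}
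\begin{equation}\label{eq:B}
B(x)=F(x)F(x)^T,\qquad B^{ij}=\nabla y^i\cdot\nabla y^j .
\end{equation}
It is the second one that determines the Cauchy stress in an isotropic elastic
body. For either tensor, one asks which fields are \emph{compatible}, i.e., come
from a deformation, and to what extent the deformation is unique. For $F^TF$ the
answers are classical: the Riemann tensor must vanish, and $y$ is unique up to an
isometry; see, e.g., \cite{CL}. The problem for $B$ reduces to this one if $B$ is
given as a function of $y$; see \cite{Ful}. No such reduction is available when $B$ is given
as a function of $x$. In this form the two questions were raised by Blume
\cite{Bl86,Bl89}, who discussed them in three dimensions and resolved them for plane
deformations.

Our main concern is uniqueness. The deformations $\pm y+c$, with $c\in\R^n$, have
the same tensor $B$. We call $y$ \emph{identifiable} from some data if these are the only
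deformations with the same data. A property holds for the \emph{general} deformation if it
holds on a residual, hence dense, set for the Whitney $C^\infty$ topology. A real
quadratic form $q(\eta)=\eta^TQ\eta$ defines a \emph{component} of $B$, namely the
function
\[
B[q]=\tr(QB)=\sum_{a=1}^n q(\partial_a y).
\]
Our main result says that $B$ determines the general deformation, and that $n+1$ of its
$\binom{n+1}2$ components are enough.

\begin{thm}\label{thm:main}
Let $q_1,\dots,q_r$ be real quadratic forms without common zeros in
$\Pj^{n-1}(\C)$, such that $(q_1:\dots:q_r)\colon\Pj^{n-1}\to\Pj^{r-1}$ is
birational onto its image. Then the general deformation, as well as its restriction
to any connected open subset, is identifiable from $B[q_1],\dots,B[q_r]$. In
particular, it is identifiable from each of the following data:
\begin{enumerate}
\item the left Cauchy--Green tensor $B$;
\item the $n+1$ functions $|\nabla(\ell_j\circ y)|$, where $\ell_0,\dots,\ell_n$ are
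fixed linear forms, any $n$ of which are independent.
\end{enumerate}
\end{thm}

With only $n$ general components, no analytic deformation is locally identifiable;
see Proposition \ref{prop:few}. When the whole tensor is known, the genericity
assumption can be replaced by an open condition on three derivatives at one point.

\begin{thm}\label{thm:jet}
Let $n\ge3$. The space of $3$-jets of deformations contains an algebraic subset $Z$,
of codimension at least $n(n-1)(n-2)/3$, with the following property. If the $3$-jet
of $y$ at some point $x_0$ is not in $Z$, then the $2$-jet of $B$ at $x_0$ determines
$\pm\nabla y(x_0)$, and $y$ is identifiable from $B$. Hence the identifiable
deformations contain an open dense set.
\end{thm}

Some genericity is necessary. We say that a field $B$ of positive definite matrices
is \emph{completely flexible} if, for every $x_0\in\Omega$ and every matrix $F_0$ with
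$F_0F_0^T=B(x_0)$, equation \eqref{eq:B} has a solution near $x_0$ with
$\nabla y(x_0)=F_0$. Such a field has an $\binom n2$-dimensional family of local solutions
modulo translations, which is the maximum possible. These fields can be listed.

\begin{thm}\label{thm:flex}
Let $n\ge3$. A field $B$ is completely flexible if and only if
\[
B=A\,\diag(\sigma_1^{-2},\dots,\sigma_n^{-2})\,A^T,\qquad
\sigma_i=\alpha_i|x|^2+2\beta_i\cdot x+\gamma_i ,
\]
where $A$ is a constant invertible matrix, the $\sigma_i$ have no zeros in $\Omega$, and
\begin{equation}\label{eq:orth}
2\beta_i\cdot\beta_j=\alpha_i\gamma_j+\alpha_j\gamma_i\qquad\text{for } i\ne j .
\end{equation}
\end{thm}

Condition \eqref{eq:orth} means that the spheres $\sigma_i=0$, which may be
degenerate or imaginary, are mutually orthogonal.

The case $n=2$ of \eqref{eq:B} is well understood, thanks to Blume \cite{Bl89} and to
Duda and Martins \cite{DM}. For $n=3$, Acharya \cite{Ach} rewrote \eqref{eq:B} as a
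system of total differential equations, and characterized existence through successive
differentiation of its integrability conditions. Acharya, Lewicka and Pakzad
\cite{ALP} developed this approach for a more general design problem. Complete
flexibility is the complete integrability of that system, which is the simplest
sufficient condition for existence. As far as we know, for $n\ge 3$ generic uniqueness was open, and the
completely integrable fields had not been determined. We do not describe all the
deformations that fail to be identifiable; it would be interesting to do so at least
for those which belong to a continuous family with constant $B$.

The proof of Theorem \ref{thm:main} uses the principle that two preimages of a general
point share a tangent space, so that uniqueness follows when a \emph{tangential contact
locus} is trivial. This principle is used for secant varieties and tensors in
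\cite{CC,COV}, and for bar frameworks in \cite{Con}. We apply it to formal power series,
and then pass to principal symbols. What remains is a question about the Gauss map of
a projected Veronese variety. Theorem \ref{thm:jet} is an analogue of the generic
uniqueness for the Gauss equations studied in \cite{BBG}.

The paper is arranged as follows. Section \ref{sec:exc} treats the cases where
uniqueness fails; there we compute the integrability condition of \eqref{eq:B} and prove
Theorem \ref{thm:flex}. Theorems \ref{thm:main} and \ref{thm:jet} are proved in Section
\ref{sec:gen}. In Section \ref{sec:comp} we draw the consequences for
compatibility. Section \ref{sec:spec} gives a test for a specific deformation,
together with an example.

\section{The exceptional cases}\label{sec:exc}

\subsection{Too few components}
If $r\le n$, then $r$ general quadratic forms are algebraically independent, and the
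next statement applies to them.

\begin{prop}\label{prop:few}
Let $q_1,\dots,q_r$ be algebraically independent, let $y$ be real analytic, and let
$x_0\in\Omega$. Then infinitely many germs of deformations at $x_0$ have the same
$1$-jet as $y$ and the same components $B[q_1],\dots,B[q_r]$.
\end{prop}

\begin{proof}
After adding some of the forms $\eta_i^2$, we may assume that $r=n$. The Jacobian
determinant of $(q_1,\dots,q_n)$ is then a nonzero form. By a rigid change of the
coordinates $x$, we arrange that $x_0=0$ and that this form does not vanish at
$\partial_ny(0)$. The equations
\[
q_j(\partial_ny')=B[q_j]-\sum_{a<n}q_j(\partial_ay'),\qquad j=1,\dots,n,
\]
can now be solved analytically for $\partial_ny'$, near the $1$-jet of $y$. For every
$w\in\R^n$, the Cauchy--Kowalevski theorem gives a solution with this $1$-jet which equals
$y+x_1^2w$ on $x_n=0$.
\end{proof}

\subsection{The integrability condition}
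Let $B$ be any smooth field of positive definite matrices, and put $g=B^{-1}$. A
\emph{frame} at $x$ is a matrix $e$ whose columns satisfy $e_i\cdot e_j=g_{ij}(x)$. The
pairs $(x,e)$ form a bundle $\Fr\to\Omega$ with compact fibre $O(n)$. A map $y$
solves \eqref{eq:B} if and only if $(\nabla y)^{-1}$ is a section of $\Fr$. On $\Fr$ we
define the functions
\[
g_{ij;k}=dg_{ij}(e_k),\qquad g_{ij;kl}=d^2g_{ij}(e_k,e_l),\qquad
\Gamma_{mkl}=\tfrac12(g_{mk;l}+g_{ml;k}-g_{kl;m}),
\]
and $\Gamma^m_{kl}=\sum_pB^{mp}\Gamma_{pkl}$. We define vector fields $X_1,\dots,X_n$ by
\begin{equation}\label{eq:X}
X_kx=e_k,\qquad X_ke_l=\sum_m\Gamma^m_{kl}\,e_m .
\end{equation}
They are tangent to $\Fr$, because
$X_k(e_i\cdot e_j)=\Gamma_{jki}+\Gamma_{ikj}=X_kg_{ij}$. The following lemma is, in
essence, the reformulation of \eqref{eq:B} used in \cite{Ach,ALP}.

\begin{lemma}\label{lem:frames}
For a section $e$ of $\Fr$, the following are equivalent:
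\begin{enumerate}[(i)]
\item locally, $e=(\nabla y)^{-1}$ for a deformation $y$;
\item the graph of $e$ is tangent to $X_1,\dots,X_n$;
\item the vector fields $e_1,\dots,e_n$ commute.
\end{enumerate}
Two solutions of \eqref{eq:B} on $\Omega$ with the same gradient at one point differ by a
constant.
\end{lemma}

\begin{proof}
Assume (i), and use $y$ as a system of coordinates. Then $e_k=\partial x/\partial y^k$, the
Euclidean metric has components $g_{ij}$, and the $\Gamma^m_{kl}$ are its Christoffel
symbols. This gives (ii). Next, (ii) implies (iii) because
$\Gamma^m_{kl}=\Gamma^m_{lk}$. If (iii) holds, the dual coframe is closed, which gives
(i). Finally, (ii) is an ordinary differential equation for $e$ along any path in
$\Omega$, whence the last claim.
\end{proof}

Since $[X_k,X_l]x=0$, the bracket $[X_k,X_l]$ is tangent to the fibres of $\Fr$. It is
described by the functions
\[
\rho_{ijkl}=e_i\cdot[X_k,X_l]e_j .
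\]
Thus $\rho$ vanishes on the frames of every solution of \eqref{eq:B}. By the Frobenius
theorem, $B$ is completely flexible if and only if $\rho$ vanishes on all of $\Fr$. If we
replace $B$ by $ABA^T$ and $e$ by $eA^{-1}$, with $A$ constant, then $\rho$ transforms as a
tensor. So we may always assume that $g=I$ at a chosen point.

We write $\K_n$ for the space of complex algebraic curvature tensors in $n$ variables. It has
dimension $n^2(n^2-1)/12$, and $R\in\K_n$ is determined by the values $R(u,v,u,v)$. We
identify matrices with bilinear forms. For vectors $a,b,u,v$ we put $g_a=dg(a)$ and
\begin{align*}
\Pi_{ab}&=d^2g(a,b)-\tfrac14(g_aBg_b+g_bBg_a),\\
N(u,v)&=\nabla g(u,u)\cdot\nabla g(v,v)-\nabla g(u,v)\cdot\nabla g(u,v).
\end{align*}

\begin{lemma}\label{lem:rho}
The tensor $\rho$ lies in $\K_n$, is homogeneous of degree two in $e$, and has the form
\begin{equation}\label{eq:top}
\rho_{ijkl}=\tfrac12(g_{il;jk}+g_{jk;il}-g_{ik;jl}-g_{jl;ik})
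+\text{terms quadratic in }dg .
\end{equation}
More precisely, if $a=eu$ and $b=ev$, then
\begin{equation}\label{eq:rho}
\begin{split}
\rho(u,v,u,v)={}&\Pi_{ab}(u,v)-\tfrac12\Pi_{bb}(u,u)-\tfrac12\Pi_{aa}(v,v)\\
&-\tfrac34(g_aBg_b-g_bBg_a)(u,v)+\tfrac14N(u,v).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The expression $X_kX_lg_{ij}=g_{ij;kl}+\sum_m\Gamma^m_{kl}g_{ij;m}$ is symmetric in $k,l$,
and $e_i\cdot X_kX_le_j=X_k\Gamma_{ilj}-X_ke_i\cdot X_le_j$. Therefore
\begin{align*}
\rho_{ijkl}={}&\tfrac12(X_jX_kg_{il}+X_iX_lg_{jk}-X_jX_lg_{ik}-X_iX_kg_{jl})\\
&+\sum_m(\Gamma^m_{il}\Gamma_{mjk}-\Gamma^m_{ik}\Gamma_{mjl}).
\end{align*}
This is the curvature of a metric with $2$-jet $(g,X_kg,X_kX_lg)$, which proves the
first claims.

Now assume that $g=I$ at the point, so that $e$ is orthogonal. Define the vectors
$\mu_{uv}=g_{eu}v+g_{ev}u$ and $\nu_{uv}=e^T\nabla g(u,v)$. The vector with entries
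$\sum_{k,l}\Gamma^m_{kl}u_kv_l$ is $\Gamma_{uv}=\frac12(\mu_{uv}-\nu_{uv})$. The part of
$\rho(u,v,u,v)$ which is quadratic in $dg$ equals
\begin{align*}
&\Gamma_{uv}\cdot(\nu_{uv}+\Gamma_{uv})-\tfrac12\Gamma_{vv}\cdot\nu_{uu}
-\tfrac12\Gamma_{uu}\cdot\nu_{vv}-\Gamma_{uu}\cdot\Gamma_{vv}\\
&\qquad=\tfrac14(\mu_{uv}\cdot\mu_{uv}-\mu_{uu}\cdot\mu_{vv})+\tfrac14N(u,v)\\
&\qquad=\tfrac14\bigl(g_a^2(v,v)+g_b^2(u,u)+(2g_bg_a-4g_ag_b)(u,v)\bigr)+\tfrac14N(u,v).
\end{align*}
Adding the second derivatives from \eqref{eq:top}, we obtain \eqref{eq:rho}.
\end{proof}

These formulas are algebraic in $e$ and in the $2$-jet of $g$. We use them to define
$\rho$ for complex jets and complex frames as well.

\subsection{Completely flexible fields}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
We begin with two computations. First, for functions $\sigma_i$ as in the statement,
\begin{equation}\label{eq:const}
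\nabla\sigma_i\cdot\nabla\sigma_j-2\alpha_i\sigma_j-2\alpha_j\sigma_i
=2(2\beta_i\cdot\beta_j-\alpha_i\gamma_j-\alpha_j\gamma_i).
\end{equation}
Second, suppose that at some point $g=I$ and $g_a=2\diag(w_1\cdot a,\dots,w_n\cdot a)$ for all $a$.
Then $\nabla g(u,v)=2\sum_iu_iv_iw_i$, so that
\begin{equation}\label{eq:N}
N(u,v)=4\sum_{i<j}(w_i\cdot w_j)(u_iv_j-u_jv_i)^2 .
\end{equation}

Let $B$ be one of the listed fields, and fix a point. We may assume that $A=I$ and that all
$\sigma_i$ equal $1$ at this point. There, the matrices $g_a$ commute, and
$\Pi_{ab}=4(a\cdot b)\diag(\alpha_i)$. Moreover, \eqref{eq:N} holds with
$w_i=\nabla\sigma_i$, and $w_i\cdot w_j=2(\alpha_i+\alpha_j)$ for $i\ne j$ by \eqref{eq:const}. For
orthonormal $u,v$ and any frame, \eqref{eq:rho} gives
\[
\rho(u,v,u,v)=-2\sum_i\alpha_i(u_i^2+v_i^2)
+2\sum_{i<j}(\alpha_i+\alpha_j)(u_iv_j-u_jv_i)^2 .
\]
This is zero, since $\sum_j(u_iv_j-u_jv_i)^2=u_i^2+v_i^2$. So $B$ is completely flexible.

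Conversely, assume that $\rho$ vanishes on $\Fr$. At any point, a $g$-orthonormal pair
$u,v$ is sent to any prescribed orthonormal pair $a,b$ by some frame. Comparing
\eqref{eq:rho} for $(a,b)$ and for $(a,-b)$, we find
\begin{align}
\Pi_{ab}(u,v)&=\tfrac34(g_aBg_b-g_bBg_a)(u,v),\label{eq:odd}\\
\Pi_{bb}(u,u)+\Pi_{aa}(v,v)&=\tfrac12N(u,v).\label{eq:even}
\end{align}
The left side of \eqref{eq:odd} is symmetric in $u,v$, and the right side is skew. Hence
\begin{equation}\label{eq:comm}
g_aBg_b=g_bBg_a\qquad\text{for all }a,b.
\end{equation}
As $n\ge3$, any two unit vectors $b,b'$ are orthogonal to a common unit vector $a$. Thus
\eqref{eq:even} shows that $\Pi_{bb}(u,u)$ does not depend on the unit vector $b$. In other
words, there is a symmetric matrix $h$ such that
\begin{equation}\label{eq:h}
\Pi_{ab}=(a\cdot b)\,h,\qquad h(u,u)+h(v,v)=\tfrac12N(u,v)
\end{equation}
for all $a,b$ and all $g$-orthonormal $u,v$. For a $g$-orthonormal triple $u,v,v'$ we get
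$4h(u,u)=N(u,v)+N(u,v')-N(v,v')$. Using a $g$-orthonormal basis which depends smoothly on
$g$, and polarizing, we can write $h$ as a universal smooth function of $(g,dg)$. So all
completely flexible fields satisfy one system of the form $d^2g=\Psi(g,dg)$, with
$\Psi$ smooth. Restricting it to lines, we see that two of them with the same $1$-jet at a
point agree near that point.

Fix $x_0\in\Omega$. By \eqref{eq:comm}, after a constant congruence we have $g(x_0)=I$ and
$g_a(x_0)=2\diag(w_1\cdot a,\dots,w_n\cdot a)$. By \eqref{eq:N} and \eqref{eq:h}, we have
$h_{ii}+h_{jj}=2w_i\cdot w_j$ at $x_0$, for $i\neq j$. Put
\[
\sigma_i=1+w_i\cdot(x-x_0)+\tfrac14h_{ii}(x_0)\,|x-x_0|^2 .
\]
Evaluating \eqref{eq:const} at $x_0$ gives \eqref{eq:orth}. By the first part,
$\diag(\sigma_i^{-2})$ is completely flexible near $x_0$. It has the same $1$-jet as $B$, so
$g=\diag(\sigma_i^2)$ near $x_0$. Since $x_0$ was arbitrary, $g$ is locally polynomial, and
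the identity extends to the connected set $\Omega$. The $\sigma_i$ have no zeros there,
because $g$ is invertible.
\end{proof}

\begin{rem}
Take $B=\diag(x_1^{-2},1,1)$ on the half-space $x_1>0$ of $\R^3$. Choose any line in the
plane $x_1=0$, and cylindrical coordinates $(t,\theta,z)$ around it, with $x_1=t\cos\theta$.
Then $y=(\operatorname{artanh}\sin\theta,\,t,\,z)$ solves \eqref{eq:B}. The choice of the line
and a rotation of $(y^2,y^3)$ provide the three parameters.
\end{rem}

\begin{coro}
For $n\ge3$, a completely flexible field with constant determinant is constant.
\end{coro}

\begin{proof}
The polynomial $\sigma_1\cdots\sigma_n$ is constant, hence so are its factors.
\end{proof}

\section{General deformations}\label{sec:gen}

The two proofs in this section are independent. For Theorem \ref{thm:main}, we show that a
general deformation and any other one with the same data have linearized equations with
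nested symbols, and then we compute a contact locus. For Theorem \ref{thm:jet}, we count
the conditions that a second zero of $\rho$ imposes on a $3$-jet.

\subsection{Proof of Theorem \ref{thm:main} by tangential contact}
We need two auxiliary results. The first one applies to any rational function of the
gradient. Let $\Phi\colon\R^{n\times n}\dashrightarrow\R^r$ be a rational map with
coefficients in a subfield $\Bbbk\subset\R$. If $\Phi$ is defined at $F$, its \emph{symbol} at
$\xi\in\C^n$ is the linear map
\[
S_F(\xi)\colon\C^n\to\C^r,\qquad w\mapsto d\Phi_F(w\xi^T).
\]

\begin{prop}\label{prop:contact}
Let $y,y'\in\R[[x_1,\dots,x_n]]^n$. Suppose that $\Phi$ is defined at $F=\nabla y(0)$ and at
$F'=\nabla y'(0)$, that $\Phi(\nabla y)=\Phi(\nabla y')$, and that the coefficients of $y$ are
algebraically independent over $\Bbbk$. Then
\[
\im S_{F'}(\xi)\subset\im S_F(\xi)
\]
for every $\xi$ such that $S_F(\xi)$ is injective.
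\end{prop}

\begin{proof}
Consider the linearizations $Lv=d\Phi_{\nabla y}(\nabla v)$ and
$L'v=d\Phi_{\nabla y'}(\nabla v)$. They are $r\times n$ matrices of first order differential
operators with coefficients in $\R[[x]]$.

Let $v\in\R[[x]]^n$. The coefficients of $y$ are part of a transcendence basis of $\R$ over
$\Bbbk$. So there is a $\Bbbk$-derivation $\delta$ of $\R$ which sends them to the
corresponding coefficients of $v$. Acting on coefficients, $\delta$ gives a derivation of
$\R[[x]]$ that commutes with the $\partial_a$. We apply it to
$\Phi(\nabla y)=\Phi(\nabla y')$ and obtain
\begin{equation}\label{eq:images}
Lv=L'(\delta y').
\end{equation}

Let $\mathbb F$ be the fraction field of $\R[[x]]$, and let $D$ be a row of $r$ differential
operators with coefficients in $\mathbb F$. If $DL'=0$, then $DL$ kills every $v$, by
\eqref{eq:images}. Thus
\begin{equation}\label{eq:ann}
DL'=0\quad\Longrightarrow\quad DL=0 .
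\end{equation}

We now count operators, as in \cite[\S2.3.8]{Gro}. Let $\Sigma$ be the principal symbol of
the $r\times2n$ matrix $(L,L')$. Its entries are linear forms in $\xi$ over $\R[[x]]$. Let $s$ be
its rank over $\mathbb F(\xi)$, and choose $s$ independent rows. Let $V_t$ be the left
$\mathbb F$-vector space of the rows $D$ of order at most $t$ whose entries vanish outside the chosen
$s$ positions. If $D\in V_t$ is nonzero, the product of its principal symbol with $\Sigma$ is
nonzero. Hence $(DL,DL')\ne0$, and so $DL'\ne0$ by \eqref{eq:ann}. Therefore $D\mapsto DL'$
embeds $V_t$, linearly over $\mathbb F$, in the space of rows of $n$ operators of order at most
$t+1$. It follows that
\[
s\binom{n+t}{n}\le n\binom{n+t+1}{n}.
\]
Letting $t\to\infty$, we get $s\le n$. So all minors of $\Sigma$ of size $n+1$ vanish. At
$x=0$, this says that $(S_F(\xi),S_{F'}(\xi))$ has rank at most $n$ for every $\xi$, which
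proves the claim.
\end{proof}

Given quadratic forms $q_j(\eta)=\eta^TQ_j\eta$, with $Q_j$ symmetric, we denote by
\[
T_\eta=\{(w^TQ_1\eta,\dots,w^TQ_r\eta): w\in\C^n\}\subset\C^r
\]
the image of the differential of $(q_1,\dots,q_r)$ at $\eta$. The second result says that
a general tangent space has only one general point of contact.

\begin{lemma}\label{lem:gauss}
Under the assumptions of Theorem \ref{thm:main}, there is a dense Zariski open subset of
$\Pj^{n-1}$ on which $\dim T_\eta=n$ and the map $[\eta]\mapsto T_\eta$ is injective.
\end{lemma}

\begin{proof}
Let $\varphi=(q_1:\dots:q_r)$ and $Y=\varphi(\Pj^{n-1})$. For general $\eta$, the space $T_\eta$
is the affine tangent space to $Y$ at $\varphi(\eta)$. Since $\varphi$ is birational onto $Y$,
it is enough to show that the Gauss map of $Y$ is birational onto its image. The closure
of a general fibre of the Gauss map is a linear space \cite[Chapter I, \S2]{Zak}. If it is not a
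point, then $Y$ contains a line that meets the open set over which $\varphi$ is an
isomorphism. Some irreducible curve $C\subset\Pj^{n-1}$ then maps birationally onto this line.
As the $q_j$ have no common zeros, we get
$1=\deg\varphi^*\mathcal O(1)|_C=2\deg C$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Bbbk$ be the countable field generated by the entries of the $Q_j$. Let $\mathcal G$ be
the set of deformations such that, at each point of $\Omega\cap\mathbb Q^n$, the Taylor
coefficients are algebraically independent over $\Bbbk$. The nonvanishing of one nonzero
polynomial in the Taylor coefficients at one point is an open dense condition. Hence
$\mathcal G$ is residual.

Let $y\in\mathcal G$, and let $y'$ be a deformation with the same components on a connected
open set $\Omega'\subset\Omega$. Let $F,F'$ be the two gradients at a rational point of
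$\Omega'$. We apply Proposition \ref{prop:contact} to the Taylor series at this point, with
$\Phi(F)=(\tr Q_jFF^T)_j$. Here
\[
S_F(\xi)w=2\,(w^TQ_jF\xi)_j,\qquad\text{so that}\qquad \im S_F(\xi)=T_{F\xi}.
\]
For general $\xi$, both $[F\xi]$ and $[F'\xi]$ lie in the open set of Lemma \ref{lem:gauss}. Thus
$T_{F'\xi}=T_{F\xi}$, and $F'\xi$ is proportional to $F\xi$. It follows that $F'=\lambda F$ for a scalar
$\lambda$. Now $\Phi(F)=\Phi(F')=\lambda^2\Phi(F)$, and $\Phi(F)\ne0$ because the entries of $F$ are
algebraically independent over $\Bbbk$. So $F'=\pm F$.

The closed subsets $\{\nabla y'=\nabla y\}$ and $\{\nabla y'=-\nabla y\}$ of $\Omega'$ are disjoint, and
their union is dense. One of them is therefore all of $\Omega'$, and $y'=\pm y+c$.

It remains to check the assumptions in the two listed cases. In case (1), $\varphi$ is the
Veronese embedding. In case (2), we have $|\nabla(\ell_j\circ y)|^2=B[\ell_j^2]$. In suitable
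coordinates the forms $\ell_j^2$ are, up to nonzero factors, $\eta_1^2,\dots,\eta_n^2$ and
$(\eta_1+\dots+\eta_n)^2$. The first $n$ have no common zeros and determine the $\eta_i$ up to
signs. For general $\eta$, the last one determines the relative signs.
\end{proof}

The same argument applies when only the distortion is known, and not the change of volume.

\begin{coro}
Let $n\ge3$, and let $y$ be general. If the left Cauchy--Green tensors of $y$ and $y'$ are
proportional at every point, then $y'=\lambda y+c$ with $\lambda$ constant.
\end{coro}

\begin{proof}
Take $\Phi(F)=FF^T/\tr(FF^T)$, and work at a rational point. The images of the two symbols
are $T_{F\xi}$ and $T_{F'\xi}$, for the system of quadrics
$\eta\mapsto\eta\eta^T-(\eta^T\eta/\tr B)B$. This is the projection of the Veronese variety from
$B$. It has no base points and is injective, because $B$ has rank at least $3$. As above, we get
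$\nabla y'=\lambda\nabla y$ on a dense set, hence everywhere, with $\lambda$ smooth. Then
$d\lambda\wedge dy^i=0$ for all $i$, so $\lambda$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jet} by a dimension count}
The main step is a bound for curvature tensors.

\begin{lemma}\label{lem:curv}
Let $M$ be a complex $n\times n$ matrix which is not scalar. Then
\[
\K(M)=\{R\in\K_n : R(w,\eta,M\eta,\eta)=0\ \text{ for all }w,\eta\in\C^n\}
\]
has codimension at least $d_n=n(n-1)(2n-1)/6$ in $\K_n$.
\end{lemma}

\begin{proof}
The conditions are linear in $M$, and they are empty for $M=I$. So $\dim\K(M)$ is an upper
semicontinuous function on $\Pj(\mathfrak{gl}_n/\C I)$, invariant under conjugation. It
attains its maximum on the unique closed orbit, which consists of the classes of nilpotent
matrices of rank one. For $M=uz^T$, we may divide by $z^T\eta$, and the conditions become
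$R(u,\eta,w,\eta)=0$. The trilinear form $R(u,\cdot,\cdot,\cdot)$ is then alternating, so it
vanishes by the first Bianchi identity. Hence $R$ is a curvature tensor on $\C^n/\C u$. The
codimension is therefore at least $\dim\K_n-\dim\K_{n-1}=d_n$.
\end{proof}

Let $J$ be the irreducible variety of complex $3$-jets of maps $y$ at $0$, with $y(0)=0$ and
$F=\nabla y(0)$ invertible. A point of $J$ determines the $2$-jet of $g$, hence the function
$\rho$ on the complex frames at $0$. This function vanishes at $\pm F^{-1}$. We call the jet
\emph{regular} if $\rho$ has no other zeros, and if its differential along the variety of frames is
injective at $F^{-1}$. Let $Z$ be the Zariski closure of the set of jets that are not regular. We use the
same letter for its set of real points.

\begin{proof}[Proof of Theorem \ref{thm:jet}]
Regularity is invariant under $y\mapsto Ay$. So it suffices to bound the codimension among the jets
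$y=x+y_2+y_3$, with $y_i$ homogeneous of degree $i$. The frames are now the matrices
$U\in O(n,\C)$. The $1$-jet of $g$ depends only on $y_2$. The quadratic part of $g$ is
$-(\nabla y_3+\nabla y_3^T)$, plus terms that depend only on $y_2$. By \eqref{eq:top},
\[
\rho(U)=\rho_0(y_2,U)+\Lambda_U(y_3),
\]
where $\Lambda_U$ is a linear map with values in $\K_n$.

The cubic maps $y_3=\frac16(\xi\cdot x)^3w$ span the domain of $\Lambda_U$. Such a map
contributes $-(w_i\xi_k+w_k\xi_i)\eta_j\eta_l$ to $g_{ik;jl}$, where $\eta=U^T\xi$. For the
nondegenerate pairing $\langle R,R'\rangle=\sum R_{ijkl}R'_{ijkl}$ on $\K_n$, we find
\begin{equation}\label{eq:pair}
\langle R,\Lambda_U(y_3)\rangle=4R(w,\eta,\xi,\eta)=4R(w,\eta,U\eta,\eta).
\end{equation}
So the annihilator of $\im\Lambda_U$ is $\K(U)$. By Lemma \ref{lem:curv}, for fixed $y_2$ and
$U\ne\pm I$, the set of $y_3$ with $\rho(U)=0$ is empty or has codimension at least $d_n$. As $U$
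depends on $\binom n2$ parameters, the jets with an additional zero have codimension at least
\[
d_n-\binom n2=\frac{n(n-1)(n-2)}3 .
\]

Now take $U=\exp(tM)$, with $M\ne0$ skew. The derivative of \eqref{eq:pair} at $t=0$, with $\xi$ fixed,
is $4R(w,\xi,M\xi,\xi)$. By Lemma \ref{lem:curv} again, the vanishing of the derivative of $\rho$ in
the direction $M$ imposes at least $d_n$ conditions on $y_3$. The directions depend on
$\binom n2-1$ parameters. This proves the bound on the codimension of $Z$, and the bound
passes to real points.

Finally, let the $3$-jet of $y$ at $x_0$ be regular. If the left Cauchy--Green tensor of $y'$ has the same
$2$-jet at $x_0$ as that of $y$, then $\nabla y'(x_0)^{-1}$ is a zero of $\rho$. So
$\nabla y'(x_0)=\pm\nabla y(x_0)$. If the two tensors agree on $\Omega$, then $y'=\pm y+c$ by Lemma
\ref{lem:frames}.
\end{proof}

\begin{rem}
For $n\ge4$ the codimension of $Z$ exceeds $n$. By Thom's transversality theorem, a general deformation
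is then regular at every point. For $n=2$, no real jet is regular. Indeed, on the frames of a given
orientation, $\rho$ is a single quadratic form in the cosine and sine of the rotation angle, and a simple real root
is always accompanied by a second one.
\end{rem}

\section{The compatibility conditions}\label{sec:comp}

By \eqref{eq:X}, the $3$-jet of a deformation is determined, up to translation, by its frame and by the
$2$-jet of $B$. So, for $n\ge3$, Theorem \ref{thm:jet} says that $J/\{\pm1\}$ maps birationally onto the
variety of compatible $2$-jets of $B$. In particular, the products of two entries of $\nabla y$ are rational
functions of $B$, $dB$ and $d^2B$. Comparing dimensions, we see that this variety has
codimension
\[
\frac{n^2(n^2-1)}{12}-\binom n2
\]
in the space of all $2$-jets. For $n=3$ there are thus, locally, three compatibility equations of
order two. The next theorem says what must be added to them. Its second part is analogous to
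the theorem of Thomas \cite{Tho} that the Gauss equations generically imply the Codazzi equations in
high enough dimension, and it also rests on the Bianchi identity.

\begin{thm}\label{thm:comp}
Let $n\ge3$, and let $\Omega$ be simply connected. Suppose that, at each point, the $2$-jet of the
field $B$ comes from a real $3$-jet outside $Z$.
\begin{enumerate}[(i)]
\item The zeros of $\rho$ form two smooth sections $\pm e$ of $\Fr$, and $B$ is compatible if and only if
$[e_i,e_j]=0$ for all $i,j$. These are equations of order three in $B$.
\item For $n\ge5$ there is a proper algebraic subset $Z'\supset Z$ of $J$, independent of $B$, such that
$B$ is compatible whenever the above $3$-jets lie outside $Z'$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Over each point, $\rho$ has exactly two zeros $\pm e(x)$. Fix $x_0$, and choose $\binom n2$ components of
$\rho$ whose differentials along the fibre are independent at $e(x_0)$. Near $(x_0,e(x_0))$, their common zeros
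form the graph of a smooth section. Since $\Fr\to\Omega$ is proper, one of $\pm e(x)$ is close to $e(x_0)$
for $x$ close to $x_0$, so it lies on this graph. Hence the zeros of $\rho$ form a smooth double covering of $\Omega$,
which must be trivial. Lemma \ref{lem:frames} gives the criterion. By implicit differentiation, $de$ is determined by $e$ and
the $3$-jet of $B$.

(ii) Lift $e_m$ to the graph of $e$, and write the lift as $X_m+\tau_m$, with $\tau_m$ tangent to the fibre. Since
$\rho$ vanishes on the graph, we have $X_m\rho=-\tau_m\rho$ there. At a zero of $\rho$, we also have
$e_i\cdot[X_m,[X_k,X_l]]e_j=X_m\rho_{ijkl}$. The Jacobi identity therefore gives
\begin{equation}\label{eq:bianchi}
\tau_m\rho_{ijkl}+\tau_k\rho_{ijlm}+\tau_l\rho_{ijmk}=0 .
\end{equation}
This is a linear system in $\tau_1,\dots,\tau_n$ whose coefficients depend algebraically on the point of $J$. Let $Z'$ be
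the union of $Z$ and the locus where the system has a nonzero solution. Outside $Z'$ we get $\tau_m=0$, and $B$ is
compatible by Lemma \ref{lem:frames}. Since $J$ is irreducible, it remains to find one jet for which \eqref{eq:bianchi} has only
the zero solution.

Let $(p_{ij})$ be a general skew matrix, and put $y^i=x_i(1-\frac12\sum_ap_{ia}x_a^2)$. To second order, $g$ is
diagonal, with $g_{ii}=1+\sum_ap_{ia}x_a^2$. At the frame $e=I$, write $\tau_me_j=\sum_lM^m_{jl}e_l$, with
$M^m$ skew. By \eqref{eq:top}, if $i,j,k,l$ are distinct and $m$ is arbitrary, then
\[
\tau_m\rho_{ijil}=(p_{ij}-p_{il})M^m_{jl},\qquad \tau_m\rho_{ijij}=0,\qquad \tau_m\rho_{ijkl}=0 .
\]
Take $k=i$ in \eqref{eq:bianchi}, with $i,j,l,m$ distinct. We get
\[
(p_{ij}-p_{il})M^m_{jl}=(p_{ij}-p_{im})M^l_{jm}.
\]
As $n\ge5$, there are at least two choices of $i$ for given $j,l,m$, and they give independent equations. So
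$M^m_{jl}=0$ whenever $j,l,m$ are distinct. Next take $k=i$ and $m=j$, with $i,j,l$ distinct. We get
\[
(p_{ij}-p_{il})M^j_{jl}+(p_{ji}-p_{jl})M^i_{il}=0 .
\]
Fix $l$, and let $i,j$ range over three other indices. This gives three equations in the three unknowns $M^i_{il}$. Their
determinant is a nonzero polynomial in $p$, as one sees by setting $p_{il}=1$ and $p_{ij}=0$ for these indices. Hence
$M^i_{il}=0$ as well, and all the $\tau_m$ vanish.
\end{proof}

We do not know whether a statement like (ii) holds for $n=3$ or $n=4$.

\section{Identifiability of a specific deformation}\label{sec:spec}

To certify that a given deformation is identifiable from $B$, one does not need equations for $Z$. It is
enough to examine the real zeros of $\rho$ over one point.

\subsection{A test at one point}
Given $y$ and $x_0\in\Omega$, proceed as follows.
\begin{enumerate}
\item[T1.] Replace $y$ by $\nabla y(x_0)^{-1}y$, so that the frames at $x_0$ form the group $O(n)$.
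\item[T2.] Compute the $2$-jet of $g$ at $x_0$, and form the quadratic equations $\rho(U)=0$ from \eqref{eq:rho}.
\item[T3.] Decide whether $\pm I$ are their only solutions in $O(n)$.
\end{enumerate}
If so, then $y$ is identifiable on all of $\Omega$, by the last paragraph of the proof of Theorem \ref{thm:jet}.
Otherwise, the test gives no answer at $x_0$. For $n=3$, writing $\pm U$ in terms of a quaternion turns step T3 into a question
about the real common zeros of six quartic forms on $\Pj^3$.

\subsection{An example in every dimension}
Consider the map
\[
y^i=x_i+x_i^3+(x_1+\dots+x_n)^3,\qquad i=1,\dots,n,
\]
on $\R^n$. Let $\xi_1,\dots,\xi_n$ be the standard basis, and let $\xi_0$ be its sum. Then
$\nabla y=I+3\sum_t(\xi_t\cdot x)^2\xi_t\xi_t^T$ is positive definite, so $y$ is a deformation. At the origin we have $g=I$,
$dg=0$ and $\Pi_{ab}=-12\sum_t(\xi_t\cdot a)(\xi_t\cdot b)\xi_t\xi_t^T$. Formula \eqref{eq:rho} becomes
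\[
\rho(u,v,u,v)=6\sum_{t=0}^n\bigl((\xi_t\cdot u)(\xi_t\cdot Uv)-(\xi_t\cdot v)(\xi_t\cdot Uu)\bigr)^2 .
\]
If this vanishes for all real $u,v$, then each of $\xi_0,\dots,\xi_n$ is an eigenvector of $U^T$, which forces $U=\pm I$. Hence,
on any connected neighbourhood of the origin, the only deformations with the same left Cauchy--Green tensor as $y$ are
$\pm y+c$.

\end{document}
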